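\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathtools,esint}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tail}{\mathrm{Tail}}
\newcommand{\data}{\mathtt{data}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

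\title[Gradient regularity for mixed double phase functionals]{Gradient regularity for mixed local and nonlocal double phase functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 49N60; Secondary: 35R11, 35B65, 31C45}
\keywords{Mixed local and nonlocal functionals, Double phase, Gradient H\"older continuity, Potential estimates}

\begin{document}

\begin{abstract}
We consider bounded local minimizers of
\[ v\mapsto \iint\frac{|v(x)-v(y)|^p}{|x-y|^{n+sp}}\,dxdy+\int a(x)|Dv|^q\,dx,\qquad 0<s<1<p\le q,\quad 0\le a(\cdot)\in C^{0,\alpha}. \]
Their H\"older continuity is known for $q\le sp+\alpha$. We prove that their gradient is H\"older continuous in this whole range except at $p=q=sp+\alpha$, where we show that they need not even be Lipschitz. For the nonhomogeneous equation we bound the gradient pointwise by a potential of the data. This potential has order $sp-p+1$ where $a(\cdot)$ vanishes and order $1$ where $a(\cdot)$ is positive.
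\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the gradient of minimizers of the functional
\begin{equation}\label{eq:E}
\mathcal{E}(v;\Omega)\coloneqq\frac1p\iint_{\mathcal{C}_\Omega}\frac{|v(x)-v(y)|^p}{|x-y|^{n+sp}}\,dxdy+\frac1q\int_\Omega a(x)|Dv|^q\,dx .
\end{equation}
Here $\Omega\subset\Rn$, $n\ge2$, is bounded and open, and $\mathcal{C}_\Omega$ is the set of pairs $(x,y)$ with at least one entry in $\Omega$. We always assume that
\begin{equation}\label{eq:spq}
0<s<1<p\le q,\qquad a(\cdot)\ge0,\qquad |a(x)-a(y)|\le[a]_\alpha|x-y|^\alpha,\quad\alpha\in(0,1].
\end{equation}
The Euler-Lagrange operator is
\[ \cL v\coloneqq(-\Delta_p)^sv-\dv\big(a(x)|Dv|^{q-2}Dv\big). \]
Across the boundary of $\{a(x)=0\}$ it changes both its growth and its order, and its leading part passes from nonlocal to local.

The model for our results is the theory of the local double phase functional $v\mapsto\int(|Dv|^p+a(x)|Dv|^q)\,dx$. By the work of Colombo and Mingione \cite{CM1,CM2} and of Baroni, Colombo and Mingione \cite{BCM}, a minimizer $u$ has a H\"older continuous gradient in each of the following cases:
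\begin{itemize}
\item $u$ is locally bounded and $q\le p+\alpha$;
\item $q/p\le1+\alpha/n$;
\item $u\in C^{0,\gamma}_{\loc}$ and $q<p+\alpha/(1-\gamma)$.
\end{itemize}
The study of \eqref{eq:E} was begun by Byun, Lee and Song \cite{BLS}. They proved local boundedness, and then H\"older continuity and Harnack's inequality for bounded minimizers when $q\le sp+\alpha$, with a different condition for $sp>n$. Lavrentiev gaps for mixed models were constructed in \cite{Ba}.

Gradient regularity is known for the two phases separately. For $a\equiv1$, De Filippis and Mingione \cite{DM} proved $C^{1,\beta}$-regularity by comparison with the $q$-Laplacian. Gradient potential estimates for such nondegenerate mixed operators are in \cite{CSYZ,MXZ}, following the local estimate of Kuusi and Mingione \cite{KM}. For $a\equiv0$, Biswas and Topp \cite{BT} proved Lipschitz continuity when $sp>p-1$. The $C^{1,\beta}$-regularity is due to Giovagnoli, Jesus and Silvestre \cite{GJS} for $2\le p<2/(1-s)$, and to Zhang \cite{Z} for $p<2$ and $sp>p-1$; see \cite{GJ} for nonzero data. Li and Zhang \cite{LZ} obtained a gradient bound by Wolff potentials for $p>2$, after the Riesz potential bounds of \cite{KNS,DKLN} for quadratic growth. The closest double phase result is that of Fang and Zhang \cite{FZ}, where both phases are nonlocal, the coefficient is Lipschitz, and the two orders are close. We know of no result in the literature that gives even Lipschitz continuity for minimizers of \eqref{eq:E} near the boundary of $\{a(x)=0\}$.

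We prove the analogues of all three statements above, for every $p>1$, and we determine exactly where in the range of \cite{BLS} gradient regularity holds. We also prove a potential estimate which sees both phases.

The main difficulty is that the relative strength of the two phases depends on the point, on the scale and on the size of the gradient, and it takes every value in $[0,\infty]$. The comparison in \cite{DM} degenerates at one end of this interval, and the estimates of \cite{GJS,Z} cover only that endpoint. We use an improvement of flatness by compactness (Lemma~\ref{lem:decay}) in which the ratio of the two scales may depend on the solution. As a result no uniform estimate for the limit problems is needed. It suffices that each limit solution has one linear blow-up. For the nonlocal phase we prove this directly in Lemma~\ref{lem:flat}, so that the results of \cite{GJS,Z} are not used. A second ingredient is a comparison function (Lemma~\ref{lem:comp}) that solves a penalized double obstacle problem rather than a Dirichlet problem. It works in both phases at once.

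Several ideas are borrowed. The proof of Lemma~\ref{lem:flat} adapts Caffarelli's sup-convolution with variable radius \cite{Ca}, and its last step follows nondegeneracy through the scales, in the spirit of \cite{GJS}. Lemma~\ref{lem:comp} rests on the $L^1$-contraction principle \cite{BS} and is akin to partial balayage \cite{GS}. We use truncated energies as in \cite{BG}, additive cut-offs as in \cite{CCV}, and affine approximation as in \cite{KNS,LZ}. That $|Du|^{q-1}$ should obey linear potential bounds is the insight of \cite{KM}.

\subsection{Assumptions and main results}
Put $J_p(\zeta)\coloneqq|\zeta|^{p-2}\zeta$. In double integrals we write
\[ z\coloneqq x-y,\qquad\delta v\coloneqq v(x)-v(y),\qquad dK\coloneqq|x-y|^{-n-sp}\,dxdy . \]
As usual, $v\in L^{p-1}_{sp}(\Rn)$ means that $|v|^{p-1}(1+|x|)^{-n-sp}$ is integrable, and
\[ \tail(v;x_0,R)\coloneqq\int_{\Rn\setminus B_R(x_0)}\frac{|v(x)|^{p-1}}{|x-x_0|^{n+sp}}\,dx . \]
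Integrands that contain the factor $a(x)$ are understood to vanish outside the open set $\{a>0\}$. We set
\[ \cA_{\loc}(\Omega)\coloneqq\big\{v\in L^{p-1}_{sp}(\Rn)\cap W^{s,p}_{\loc}(\Omega)\cap W^{1,1}_{\loc}(\{a>0\}):a|Dv|^q\in L^1_{\loc}(\Omega)\big\}. \]
For a ball $B\Subset\Omega$, the space $\cA_0(B)$ consists of those $\varphi\in\cA_{\loc}(\Omega)$ that vanish outside $B$. For $v\in\cA_{\loc}(\Omega)$ and $\varphi\in\cA_0(B)$, let
\[ \langle\cL v,\varphi\rangle\coloneqq\iint_{\Rn\times\Rn}J_p(\delta v)\,\delta\varphi\,dK+\int_\Omega a(x)J_q(Dv)\cdot D\varphi\,dx . \]

\begin{definition}
A function $u\in\cA_{\loc}(\Omega)$ is a \emph{local minimizer} of $\mathcal{E}$ if $\mathcal{E}(u+\varphi;\Omega)-\mathcal{E}(u;\Omega)\ge0$ for all balls $B\Subset\Omega$ and all $\varphi\in\cA_0(B)$, the difference being taken under the integral signs. Given a finite Borel measure $\mu\ge0$ on $\Omega$, we write $|\cL u|\le\mu$ if
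\[ |\langle\cL u,\varphi\rangle|\le\mu(B)\|\varphi\|_{L^\infty}\qquad\text{for all balls }B\Subset\Omega\text{ and all bounded }\varphi\in\cA_0(B). \]
\end{definition}

By convexity and truncation, local minimality is the case $\mu=0$. The minimizers considered in \cite{BLS} are local minimizers; the factors $1/p$ and $1/q$ in \eqref{eq:E} only multiply $a(\cdot)$ by a constant. A weak solution of $\cL u=f\in L^1(\Omega)$ satisfies $|\cL u|\le|f|\,dx$. We abbreviate
\[ \data\coloneqq(n,s,p,q,\alpha),\qquad\tau\coloneqq sp-p+1 . \]

Our first theorem gives the maximal regularity of minimizers.

\begin{theorem}[Gradient H\"older continuity]\label{thm:hol}
Assume \eqref{eq:spq} and $p<sp+\alpha$. Let $u$ be a local minimizer of $\mathcal{E}$, and suppose that one of the following holds:
\begin{itemize}
\item[(i)] $u\in L^\infty_{\loc}(\Omega)$ and $q\le sp+\alpha$;
\item[(ii)] $sp>n$ and $q\le p+\frac{p\alpha}{n}+\frac{(s-1)pq}{n}$;
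\item[(iii)] $u\in C^{0,\gamma}_{\loc}(\Omega)$ and $q<sp+\alpha+\gamma(q-p)$ for some $\gamma\in(0,1)$.
\end{itemize}
Then $u\in C^{1,\beta}_{\loc}(\Omega)$ for some $\beta=\beta(\data)\in(0,1)$.
\end{theorem}

Conditions (i) and (ii) are those of \cite[Theorems 1.3 and 1.4]{BLS}. When $q>p$, each of (i)--(iii) implies $p<sp+\alpha$.

For the second theorem we introduce the double phase potential
\[ \bP(\lambda;x_0,R)\coloneqq\int_0^R\frac{\mu(B_r(x_0))}{\lambda^{p-1}r^{n-\tau}+a(x_0)\lambda^{q-1}r^{n-1}}\,\frac{dr}{r},\qquad\lambda>0 . \]

\begin{theorem}[Potential estimate]\label{thm:pot}
Assume \eqref{eq:spq}, $p<sp+\alpha$ and $q\le sp+\alpha$. Let $u\in\cA_{\loc}(\Omega)\cap L^\infty_{\loc}(\Omega)$ satisfy $|\cL u|\le\mu$, and let $B_{2R}(x_0)\Subset\Omega$. Suppose that $k\in\R$ and $\lambda>0$ satisfy
\begin{equation}\label{eq:lambda}
\bP(\lambda;x_0,2R)\le1,\qquad\fint_{B_R(x_0)}\Big|\frac{u-k}{R}\Big|^{p-1}dx+R^\tau\tail(u-k;x_0,R)\le\lambda^{p-1}.
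\end{equation}
Then the precise representative of $u$ is approximately differentiable at $x_0$, and
\[ |Du(x_0)|\le c\lambda . \]
The constant $c$ depends only on $\data$ and on an upper bound for $[a]_\alpha M^{q-p}R^{sp+\alpha-q}$, where $M>0$ is any number with
\[ \|u-k\|_{L^\infty(B_{2R}(x_0))}+[R^{sp}\tail(u-k;x_0,2R)]^{\frac1{p-1}}\le M . \]
Moreover, if $\bP(1;x,r)\to0$ as $r\to0$, locally uniformly in $x\in\Omega$, then $u\in C^1(\Omega)$. If this convergence has a power rate, then $Du$ is locally H\"older continuous.
\end{theorem}

In terms of the Riesz potentials $\bI_\sigma(x_0,R)\coloneqq\int_0^Rr^{\sigma-n}\mu(B_r(x_0))\,dr/r$, the theorem gives
\begin{align*}
|Du(x_0)|&\le c\min\bigg\{\bI_\tau(x_0,2R)^{\frac1{p-1}},\Big(\frac{\bI_1(x_0,2R)}{a(x_0)}\Big)^{\frac1{q-1}}\bigg\}\\
&\quad+c\bigg[\fint_{B_R(x_0)}\Big|\frac{u-k}{R}\Big|^{p-1}dx+R^\tau\tail(u-k;x_0,R)\bigg]^{\frac1{p-1}}.
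\end{align*}
In particular, locally bounded solutions of $\cL u=f$ are $C^1$ if $f$ lies in the Lorentz space $L(n/\tau,1)$. Their gradient is H\"older continuous if $f\in L^d$ with $d>n/\tau$.

The last theorem shows that the conditions on the exponents are needed.

\begin{theorem}[Sharpness]\label{thm:ex}
Let $0<s<1<p\le q$ and $\alpha\in(0,1]$. Suppose that
\[ \max\Big\{0,\frac{sp-1}{p-1}\Big\}<\gamma<\min\Big\{1,\frac{sp}{p-1}\Big\},\qquad\alpha'\coloneqq q-sp-\gamma(q-p)\ge\alpha . \]
Then there is $A>0$ such that $u(x)=\sgn(x_n)|x_n|^\gamma$ is a local minimizer of $\mathcal{E}$ in $B_1$ for the coefficient $a(x)=A|x_n|^{\alpha'}\in C^{0,\alpha}(B_1)$. If $\gamma<s$, then also $\mathcal{E}(u;B_1)<\infty$.
\end{theorem}

\begin{remark}
If $p\ge sp+\alpha$, every $\gamma$ in the above interval gives $\alpha'\ge\alpha$. So the condition $p<sp+\alpha$ is always necessary, and in the range $q\le sp+\alpha$ gradient regularity fails exactly when $p=q=sp+\alpha$. For $\gamma$ in that interval, equality cannot be allowed in Theorem~\ref{thm:hol}(iii). If $sp\le1$, we may take $\gamma$ arbitrarily small, so the bound $q\le sp+\alpha$ in (i) is necessary too. We do not discuss its necessity for $sp>1$. By \cite[Theorem 1.2]{BLS}, boundedness in (i) is automatic if $sp\ge n$ or $q\le np/(n-sp)$. We treat only the model kernel and integrand, and our constants are not explicit.
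\end{remark}

Section~\ref{sec:2} fixes notation and states the results we quote. Section~\ref{sec:3} deals with blow-ups in the nonlocal phase. The comparison function is constructed and estimated in Section~\ref{sec:4}, and the excess decay is proved in Section~\ref{sec:5}. The three theorems are proved in Section~\ref{sec:6}.

\section{Preliminaries}\label{sec:2}
Balls without a specified center are centered at the origin. The letter $c$ denotes positive constants that may change from line to line, and $\eqsim$ means comparability up to such constants. We write $\sT_t(y)\coloneqq\max\{-t,\min\{y,t\}\}$. Except in Section~\ref{sec:ex} we assume $p<sp+\alpha$, and we put
\[ \kappa\coloneqq sp+\alpha-p,\qquad b\coloneqq\min\{1,p-1\},\qquad m\coloneqq\max\Big\{2,\frac q{q-1}\Big\}. \]
Thus $0<\kappa\le\tau<1$. With the norm $\|\varphi\|_{W^{s,p}(\Rn)}+\|a^{1/q}D\varphi\|_{L^q}$, the space $\cA_0(B)$ is a reflexive Banach space that is stable under truncation. Since $\tau>0$, every affine function $\ell$ belongs to $\cA_{\loc}(\Omega)$. Integrating first with $z$ fixed, we see that
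\begin{equation}\label{eq:aff}
\iint J_p(\delta\ell)\,\delta\varphi\,dK=0\qquad\text{for }\varphi\in\cA_0(B).
\end{equation}

For $A,t\ge0$ let $g_p(A,t)\coloneqq(A+t)^{p-2}t$. We use the following elementary facts, and their versions with $q$ in place of $p$, without further comment:
\begin{gather*}
|J_p(\zeta+\zeta')-J_p(\zeta)|\eqsim g_p(|\zeta|,|\zeta'|),\qquad(J_p(\zeta+\zeta')-J_p(\zeta))\cdot\zeta'\eqsim g_p(|\zeta|,|\zeta'|)|\zeta'|,\\
S^{\min\{1,p-1\}}g_p(A,t)\le g_p(A,St)\le S^{\max\{1,p-1\}}g_p(A,t)\qquad(S\ge1).
\end{gather*}

The \emph{excess} of $u$ with respect to an affine function $\ell$ is
\[ E(u,\ell;x_0,r)\coloneqq\sup_{|x-x_0|\le r}r^\tau\int_{\Rn}\frac{|J_p(u(y)-\ell(x))-J_p(\ell(y)-\ell(x))|}{(r+|y-x_0|)^{n+sp}}\,dy . \]
We omit $x_0$ when $x_0=0$. For $\ell\equiv k$ and $r=R$, the excess is comparable to the second quantity in \eqref{eq:lambda}. If $D\ell=\xi=|\xi|e$ with $|e|=1$, then
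\begin{equation}\label{eq:Eloc}
\fint_{B_r(x_0)}g_p\Big(|\xi|,\frac{|u-\ell|}{r}\Big)dy\le cE(u,\ell;x_0,r).
\end{equation}
Indeed, for $y\in B_r(x_0)$, one of the two points $x=x_0\pm re$ satisfies $r|\xi|\le|\ell(y)-\ell(x)|\le2r|\xi|$.

We often use the scaling
\begin{equation}\label{eq:scale}
\tilde u(y)=\frac{u(x_0+ry)-k}{Lr},\qquad\tilde a(y)=L^{q-p}r^{\tau-1}a(x_0+ry),\qquad\tilde\mu(S)=\frac{\mu(x_0+rS)}{L^{p-1}r^{n-\tau}} .
\end{equation}
It preserves the relation $|\cL u|\le\mu$. If $\ell$ is transformed like $u$, then
\[ [\tilde a]_\alpha=[a]_\alpha L^{q-p}r^\kappa,\qquad E(\tilde u,\tilde\ell;\theta)=L^{1-p}E(u,\ell;x_0,\theta r),\qquad\tilde\bP(\lambda;0,\theta)=\bP(L\lambda;x_0,\theta r). \]
The following condition is invariant under \eqref{eq:scale}:
\begin{equation}\label{eq:H}
u\in L^\infty(B_r(x_0))\quad\text{and}\quad[a]_\alpha\Big(\osc_{B_r(x_0)}u\Big)^{q-p}r^{sp+\alpha-q}\le\Lambda .
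\end{equation}

\subsection{Useful lemmas}
The first lemma is \cite[Theorem 1.3]{BLS}, in the quantitative form given by (5.4)--(5.5) there. Its proof uses minimality only against compactly supported variations, in the Caccioppoli estimate, so it applies to local minimizers.

\begin{lemma}\label{lem:BLS}
Let $sp\le n$ and $q\le sp+\alpha$. Let $v$ be a local minimizer in $B_1$ with $[a]_\alpha+\|v\|_{L^\infty(B_1)}+\tail(v;0,1)\le\Lambda$. Then $\|v\|_{C^{0,\gamma}(B_{1/2})}\le c$, where $c$ and $\gamma\in(0,1)$ depend only on $\data$ and $\Lambda$.
\end{lemma}

The next lemma is contained in \cite{DB} for $\vartheta=0$, in \cite[Theorems 5 and 7]{DM} for $0<\vartheta<1$, and in \cite[Theorem 1.1]{BT} for $\vartheta=1$. Note that $q>sp>p-1$.

\begin{lemma}\label{lem:frozen}
Let $B$ be a ball, $\vartheta\in[0,1]$ and $f\in L^\infty(B)$. Let $V\in W^{s,p}(\Rn)\cap L^\infty(\Rn)$, with $V\in W^{1,q}(B)$ if $\vartheta<1$, be a weak solution of
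\begin{equation}\label{eq:frozen}
\vartheta(-\Delta_p)^sV-(1-\vartheta)\Delta_qV=\vartheta f\qquad\text{in }B.
\end{equation}
Then $V$ is locally Lipschitz in $B$. If $\vartheta<1$, then $V\in C^1(B)$.
\end{lemma}

\begin{lemma}\label{lem:visc}
Let $U$ be a Lipschitz weak solution of $(-\Delta_p)^sU=0$ in $\Rn$. If a $C^2$-function $\phi$ with $D\phi(\bar x)\ne0$ touches $U$ from above at $\bar x$, then
\[ \liminf_{\rho\to0}\int_{\Rn\setminus B_\rho(\bar x)}\frac{J_p(U(x)-U(\bar x))}{|x-\bar x|^{n+sp}}\,dx\ge0 . \]
\end{lemma}
\begin{proof}
Continuous weak solutions are viscosity solutions; see \cite{KKL} or \cite[Proposition 1.5]{BT}. So the integral is at least minus the corresponding principal value for $\phi$ over $B_\rho(\bar x)$. Subtracting the odd term $J_p(D\phi(\bar x)\cdot z)$, we bound the latter by $c\int_{B_\rho}g_p(|D\phi(\bar x)\cdot z|,|z|^2)|z|^{-n-sp}\,dz$. This tends to zero.
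\end{proof}

For a unit vector $e$ we define $A_e\coloneqq I+(q-2)e\otimes e$ and
\[ L_e\varphi(x)\coloneqq(p-1)\int_{\Rn}\big(2\varphi(x)-\varphi(x+z)-\varphi(x-z)\big)\frac{|e\cdot z|^{p-2}}{|z|^{n+sp}}\,dz . \]

\begin{lemma}\label{lem:lin}
Let $\vartheta\in[0,1]$ and $W\in L^\infty(\Rn)$. If the distribution $\vartheta L_eW-(1-\vartheta)\dv(A_eDW)$ is a bounded function in a ball $B$, then $W\in C^{1,\tau/2}_{\loc}(B)$.
\end{lemma}
\begin{proof}
Since $p-2>-1$, $L_e$ is a nondegenerate symmetric stable operator of order $1+\tau\in(1,2)$. For such operators, bounded distributional solutions with bounded data are locally $C^{1,\tau}$ by \cite[Theorem 1.1]{RS}. This settles the case $\vartheta=1$.

Let $\vartheta<1$, and write $\mathcal{C}^t=B^t_{\infty,\infty}$. If $F$ has spectrum in $B_{2^j}$, splitting the integral at $|z|=2^{-j}$ gives $\|L_eF\|_{L^\infty}\le c2^{j(1+\tau)}\|F\|_{L^\infty}$. So $L_e$ maps $\mathcal{C}^t$ to $\mathcal{C}^{t-1-\tau}$. For a cut-off function $\phi$, the function $L_e((1-\phi)W)$ is locally bounded in the interior of $\{\phi=1\}$. Hence, if $W\in\mathcal{C}^t_{\loc}(B)$ with $0\le t\le1+\tau$, then $\dv(A_eDW)\in\mathcal{C}^{t-1-\tau}_{\loc}(B)$, and therefore $W\in\mathcal{C}^{t+1-\tau}_{\loc}(B)$. Starting from $t=0$, we reach $t>1+\tau$ in finitely many steps.
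\end{proof}

Finally, we need a seminorm that involves only the cone $\Gamma_e\coloneqq\{z:|e\cdot z|\ge|z|/2\}$:
\[ [\varphi]_e\coloneqq\iint_{\{z\in\Gamma_e\}}\frac{|\delta\varphi|}{|z|^{n+\tau}}\,dxdy . \]

\begin{lemma}\label{lem:cone}
Let $\varphi\ge0$ be bounded and supported in $\overline{B}_1$. Then
\[ c^{-1}t\,|\{\varphi>t\}|^{1-\frac\tau n}\le[\varphi]_e\le c\|\varphi\|_{W^{1,1}(\Rn)}\qquad(t>0) \]
with $c=c(n,\tau)$. A uniformly bounded sequence of such functions with $\sup_k[\varphi_k]_{e_k}<\infty$ is precompact in $L^1$.
\end{lemma}
\begin{proof}
The upper bound is the embedding $W^{1,1}\subset W^{\tau,1}$. Let $S$ have finite positive measure. The set $(x+\Gamma_e)\setminus S$ fills a fixed portion of the ball $B_\rho(x)$ with $\rho=c|S|^{1/n}$, if $c$ is large. So the integral of $|x-y|^{-n-\tau}$ over this set is at least $c^{-1}|S|^{-\tau/n}$, which gives $[\chi_S]_e\ge c^{-1}|S|^{1-\tau/n}$. The lower bound now follows from $[\varphi]_e=\int_0^\infty[\chi_{\{\varphi>t\}}]_e\,dt$. For compactness, let $\phi_\rho$ be the standard mollifier supported in $B_{\rho/4}(\rho e)\subset\Gamma_e$. Then $\|\varphi-\varphi*\phi_\rho\|_{L^1}\le c\rho^\tau[\varphi]_e$ and $|D(\varphi*\phi_\rho)|\le c\rho^{-1}\|\varphi\|_{L^\infty}$.
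\end{proof}

\section{Blow-ups in the nonlocal phase}\label{sec:3}
The following lemma is all we need to know about the nonlinear limit problems.

\begin{lemma}\label{lem:flat}
Let $V$ be as in Lemma~\ref{lem:frozen}, with $0\in B$. Then there is an affine function $\ell$ such that $\liminf_{\theta\to0}E(V,\ell;\theta)=0$.
\end{lemma}
\begin{proof}
The functions $V_\theta(y)\coloneqq(V(\theta y)-V(0))/\theta$ satisfy $|V_\theta(y)|\le c|y|$ in $\Rn$, and they are uniformly Lipschitz on balls that exhaust $\Rn$. By scaling and dominated convergence, it suffices to show that one of their locally uniform limits as $\theta\to0$ is linear. This is clear if $\vartheta<1$, so let $\vartheta=1$.

We have $(-\Delta_p)^sV_\theta=\theta^\tau f(\theta\,\cdot)$. Hence every limit $U$ is a Lipschitz weak solution of $(-\Delta_p)^sU=0$ in $\Rn$ with $U(0)=0$. The set of limits is closed, and it is invariant under $U\mapsto U(R\,\cdot)/R$. So it suffices to find a linear limit of $U(R\,\cdot)/R$ as $R\to\infty$. We may assume that $\|DU\|_{L^\infty(\Rn)}=1$. Then the Lipschitz constant of $U(R\,\cdot)/R$ on $B_1$ tends to $1$.

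\textit{Step 1: Doubling the variables.} Let $\eta>0$ be small. In Steps 1--3, $U$ is any $1$-Lipschitz entire solution with $\|DU\|_{L^\infty(B_1)}>1/(1+\eta)$, and $c=c(n,s,p)$. Fix $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Put $\phi\coloneqq1+\eta\chi$ and
\[ \Psi(x,y)\coloneqq U(x)-U(y)-\frac{|x-y|^2}{2h\phi(y)^2},\qquad0<h<1 . \]
Take a point of differentiability $y\in B_1$ with $(1+\eta)|DU(y)|>1$, and let $x=y+h(1+\eta)^2DU(y)$. For small $h$, which we now fix, this gives $\Psi(x,y)>h/2$. On the other hand, $\Psi(x,y)\le h\phi(y)^2/2$ for all $x,y$, and $\Psi\to-\infty$ as $|x-y|\to\infty$. So $\Psi$ attains its maximum, which exceeds $h/2$, at a point $(\bar x,\bar y)$ with $\bar y\in B_2$. Write $\bar x-\bar y=hte$ with $|e|=1$ and $t>0$. From
\[ \frac12+\frac{t^2}{2(1+\eta)^2}<\frac{U(\bar x)-U(\bar y)}h\le t \]
we obtain
\begin{equation}\label{eq:f1}
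|t-1|+\Big|\frac{U(\bar x)-U(\bar y)}h-1\Big|\le c\sqrt\eta .
\end{equation}

\textit{Step 2: A change of variables that is conformal at $\bar y$.} Let $\varrho\coloneqq t\phi/\phi(\bar y)$ and $\zeta\coloneqq D\varrho(\bar y)$, so that $|\zeta|\le c\eta$. Choose a matrix $Q$, equal to a number $\lambda>0$ times a rotation, with $Q^{\top}e=e+h\zeta$ and $|Q-I|\le ch\eta$. Define
\[ X_0(y)\coloneqq te+\chi(y-\bar y)\frac{Q-I}h(y-\bar y),\qquad X\coloneqq\frac{\varrho}{|X_0|}X_0,\qquad\Phi(y)\coloneqq y+hX(y). \]
At $\bar y$, both $\varrho$ and $|X_0|$ have value $t$ and gradient $\zeta$. Therefore $\Phi(\bar y)=\bar x$ and $D\Phi(\bar y)=Q$. Moreover, $|X-e|\le c\sqrt\eta$ and $|DX|+|D^2X|\le c\eta$. So $\Phi$ is a diffeomorphism of $\Rn$ with $|D\Phi(y)-Q|\le ch\eta\min\{1,|y-\bar y|\}$. It follows that
\begin{equation}\label{eq:f2}
\bigg|\lambda^{sp}\det D\Phi(y)\frac{|y-\bar y|^{n+sp}}{|\Phi(y)-\bar x|^{n+sp}}-1\bigg|\le ch\eta\min\{1,|y-\bar y|\}.
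\end{equation}
Put
\[ w(y)\coloneqq U(\bar y+y)-U(\bar y),\qquad w^*(y)\coloneqq U(\Phi(\bar y+y))-U(\bar x). \]
Since $|X|/\phi$ is constant, the inequality $\Psi(\Phi(y),y)\le\Psi(\bar x,\bar y)$ says that $w^*\le w$ in $\Rn$.

\textit{Step 3: Using the equation.} At the maximum point, $U$ is touched from above at $\bar x$, and from below at $\bar y$, by smooth functions with nonzero gradients. We apply Lemma~\ref{lem:visc} to $U$ at $\bar x$ and to $-U$ at $\bar y$, and substitute $x=\Phi(\bar y+y)$ in the first integral. The sets $\Phi(B_\rho(\bar y))$ and $B_{\lambda\rho}(\bar x)$ differ within an annulus of width $O(\rho^2)$, whose contribution is $O(\rho^{p-sp})$. Subtracting the two inequalities and using \eqref{eq:f2} and $|w^*(y)|\le2|y|$, we get
\[ \int_{\Rn}\frac{J_p(w)-J_p(w^*)}{|y|^{n+sp}}\,dy\le ch\eta\int_{\Rn}\frac{\min\{1,|y|\}}{|y|^{n+\tau}}\,dy\le ch\eta . \]
For every $p>1$ we have $J_p(w)-J_p(w^*)\ge c^{-1}(|w|/|y|)^p|y|^{p-2}(w-w^*)$. Write $\partial^h_ew\coloneqq(w(\cdot+he)-w)/h$. By \eqref{eq:f1} and $|X-e|\le c\sqrt\eta$, the function $(w-w^*)/h$ differs from $1-\partial_e^hw\ge0$ by at most $c\sqrt\eta$. Since $p-2-sp=-1-\tau$, we conclude that
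\begin{equation}\label{eq:f3}
\fint_{B_\rho}\Big(\frac{|w|}{|y|}\Big)^p(1-\partial^h_ew)\,dy\le c\eta\rho^{1+\tau}+c\sqrt\eta\qquad\text{for all }\rho>0 .
\end{equation}

\textit{Step 4: Conclusion.} Let $\eta_k\to0$. Apply the previous steps to $U_k=U(R_k\,\cdot)/R_k$, where $R_k\to\infty$ fast enough. We obtain $h_k$, $e_k$, $\bar y_k$ and $w_k$. Let $\rho_k$ be the largest $\rho\in[h_k,1]$ with $\sup_{B_\rho}|w_k|\ge\rho/2$; it exists by \eqref{eq:f1}. The functions $F_k\coloneqq w_k(\rho_k\,\cdot)/\rho_k$ satisfy $\sup_{B_1}|F_k|\ge1/2$, with equality if $\rho_k<1$.

Along a subsequence, $e_k\to e$, $h_k/\rho_k\to h_*\in[0,1]$, and $F_k\to F$ locally uniformly. The limit $F\not\equiv0$ is a $1$-Lipschitz entire solution with $F(0)=0$. The difference quotients converge weakly$^*$ in $L^\infty$. So \eqref{eq:f3} gives $\partial^{h_*}_eF=1$ a.e.\ in $\{F\ne0\}$, where $\partial^0_e=\partial_e$. Since $F$ is $1$-Lipschitz, this forces $DF=e\chi_{\{F\ne0\}}$ a.e. Thus $F$ is a nondecreasing function of $e\cdot y$.

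Suppose that $\{F=0\}$ has interior points. At each such point $x$ the equation reads
\[ \int_{\Rn}J_p(F(x+z))|z|^{-n-sp}\,dz=0 . \]
Comparing $x$ with $x+te$ for a small $t>0$, we get $F(\cdot+te)\equiv F$. By monotonicity $F$ is then constant, which is false. Hence $F(y)=e\cdot y$. In particular $\sup_{B_1}|F_k|\to1$, so $\rho_k=1$ for large $k$. Since $|\bar y_k|\le2$ and $U_k(0)=0$, it follows that $U_k(y)\to e\cdot y$.
\end{proof}

\section{Comparison and Caccioppoli estimates}\label{sec:4}
In this section $B_1\Subset\Omega$, $|\cL u|\le\mu$, and $u$ is bounded in $B_1$. We fix $\ep\in(0,1]$ and a unit vector $e$, and put
\[ \xi\coloneqq(1-\ep)e,\qquad\ell(y)\coloneqq\xi\cdot y,\qquad a_0\coloneqq\inf_{B_1}a,\qquad\omega\coloneqq\osc_{B_1}a . \]
We assume that
\begin{equation}\label{eq:norm}
E(u,\ell;1)\le\ep,\qquad\mu(B_1)\le\ep(1+a_0),\qquad\omega\le\ep^m,\qquad\omega\Big(\osc_{B_1}u\Big)^{q-p}\le2\Lambda .
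\end{equation}
All constants depend only on $\data$ and $\Lambda$. In particular they are independent of $\ep$ and $a_0$.

\begin{lemma}\label{lem:comp}
There is $v\in u+\cA_0(B_1)$ with the following properties:
\begin{itemize}
\item[(a)] $|v-\ell|\le|u-\ell|$ and $\ep(1+a_0)|\{v\ne u\}|\le\mu(B_1)$;
\item[(b)] $\langle\cL u-\cL v,\sT_t(u-v)\rangle\le t\mu(B_1)$ for all $t>0$;
\item[(c)] $|\langle\cL v,\varphi\rangle|\le\mu(B_1)\|\varphi\|_{L^\infty}$ for all bounded $\varphi\in\cA_0(B_1)$;
\item[(d)] $\pm\langle\cL v,\varphi\rangle\le\ep(1+a_0)\int\varphi\,dx$ for all $\varphi\in\cA_0(B_1)$ with $0\le\varphi\le(v-\ell)_\pm$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\cJ(v)\coloneqq\mathcal{E}(v;\Omega)-\mathcal{E}(u;\Omega)$, with the difference taken under the integral signs. On $u+\cA_0(B_1)$ this functional is finite, continuous, convex and coercive, and its derivative is $\cL$. Let $v$ minimize
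\[ \cJ(v)+\ep(1+a_0)\int_{B_1}|v-u|\,dx \]
over the closed convex set of all $v\in u+\cA_0(B_1)$ with $|v-\ell|\le|u-\ell|$. Every function of $u+\cA_0(B_1)$ that lies pointwise between $v$ and $u$, or between $v$ and $\ell$, belongs to this set.

Comparing $v$ with $v\mp h\varphi$ and letting $h\searrow0$ gives (d). Comparing it with $v+h\sT_t(u-v)$ gives $\langle\cL v,\sT_t(u-v)\rangle\ge\ep(1+a_0)\int|\sT_t(u-v)|\,dx$. Hence
\[ \langle\cL u-\cL v,\sT_t(u-v)\rangle+\ep(1+a_0)\int_{B_1}|\sT_t(u-v)|\,dx\le t\mu(B_1). \]
Both terms are nonnegative. This proves (b), and (a) follows if we divide by $t$ and let $t\to0$.

For (c), let $|\varphi|\le1$ and $h>0$. Put $w\coloneqq v+h\varphi-u$ and $\tilde v\coloneqq u+w-\sT_hw$. Then $\tilde v$ lies between $u$ and $v$, so $\cJ(\tilde v)\ge\cJ(v)$ by minimality. For $\varsigma\in[0,1]$, convexity gives
\[ |\zeta+\varsigma\zeta'|^p+|\zeta+(1-\varsigma)\zeta'|^p\le|\zeta|^p+|\zeta+\zeta'|^p, \]
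and likewise for $q$. Applied to differences and to gradients, this yields $\cJ(u+\sT_hw)+\cJ(\tilde v)\le\cJ(v+h\varphi)$. Finally, $\cJ(u+\sT_hw)\ge\langle\cL u,\sT_hw\rangle\ge-h\mu(B_1)$. Thus $\cJ(v+h\varphi)-\cJ(v)\ge-h\mu(B_1)$. Letting $h\to0$, for $\varphi$ and for $-\varphi$, we get (c).
\end{proof}

We normalize by setting
\[ U\coloneqq\frac{u-\ell}\ep,\qquad W\coloneqq\frac{v-\ell}\ep,\qquad Z\coloneqq U-W, \]
so that $|W|\le|U|$ and $|Z|\le2|U|$. We also define
\begin{gather*}
\bA(z,t)\coloneqq\frac{J_p(\xi\cdot z+\ep t)-J_p(\xi\cdot z)}\ep,\qquad\bB(\zeta)\coloneqq\frac{J_q(\xi+\ep\zeta)-J_q(\xi)}\ep,\\
\bg(z,t)\coloneqq(|\xi\cdot z|+\ep t)^{p-2}t,\qquad g(t)\coloneqq(|\xi|+\ep t)^{p-2}t,\qquad h(t)\coloneqq(|\xi|+\ep t)^{q-2}t .
\end{gather*}
Then $\bA(z,t)$ has the sign of $t$ and $|\bA(z,t)|\eqsim\bg(z,|t|)$, while $\bB(\zeta)\cdot\zeta\eqsim|\bB(\zeta)||\zeta|\eqsim h(|\zeta|)|\zeta|$. Note that $g(1)=h(1)=1$ and that
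\begin{equation}\label{eq:g}
\bg(z,t|z|)\le\Big(1+\Big|\frac{e\cdot z}{|z|}\Big|^{p-2}\Big)|z|^{p-1}g(t),\qquad\bg(z,t|z|)\eqsim|z|^{p-1}g(t)\quad\text{if }z\in\Gamma_e .
\end{equation}
The weight in the first inequality is integrable over the unit sphere. By \eqref{eq:norm} and \eqref{eq:Eloc},
\begin{equation}\label{eq:U}
\sup_{|x|\le1}\int_{\Rn}\frac{\bg(x-y,|U(y)|)}{(1+|y|)^{n+sp}}\,dy+\int_{B_1}g(|U|)\,dy\le c .
\end{equation}
For $\varphi\in\cA_0(B_1)$ we have $\int a_0D\varphi\,dx=0$. Together with \eqref{eq:aff} this gives
\begin{equation}\label{eq:W}
\frac{\langle\cL v,\varphi\rangle}\ep=\iint\bA(z,\delta W)\,\delta\varphi\,dK+\int_{B_1}\Big[a\,\bB(DW)+\frac{a-a_0}\ep J_q(\xi)\Big]\cdot D\varphi\,dx .
\end{equation}

\begin{lemma}\label{lem:cacc}
Let $0<d<\rho\le1$, $S\coloneqq1+\|W\|_{L^\infty(B_\rho)}$ and $T\ge S/d$. Let $\psi\ge0$ be $T$-Lipschitz with $\psi\ge S$ outside $B_{\rho-d}$. Put $\varphi\coloneqq(\pm W-\psi)_+\chi_{B_\rho}$ and $A\coloneqq\{\varphi>0\}$. Then
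\begin{equation}\label{eq:cacc}
\begin{split}
\int_{B_\rho}\int_{B_\rho}\bg(z,|\delta W|+T|z|)|\delta\varphi|\,dK&+\int_{B_\rho}a\,h(|DW|+T)|D\varphi|\,dx\\
&\le c(T/S)^{n+q}\,[g(T)+a_0h(T)]\,T|A|
\end{split}
\end{equation}
and
\begin{equation}\label{eq:cacc2}
[\varphi]_e\le c(T/S)^{n+q}\,T|A| .
\end{equation}
\end{lemma}
\begin{proof}
We treat the upper sign. By Lemma~\ref{lem:comp}(d), applied to $\ep\varphi$, the left-hand side of \eqref{eq:W} is at most $(1+a_0)S|A|$. We bound the right-hand side from below.

Let $x,y\in B_\rho$. Then $\delta\varphi=\varsigma(\delta W-\delta\psi)$ for some $\varsigma\in[0,1]$. If $|\delta W|\ge2T|z|$, then $\delta\varphi\,\delta W\ge0$. Otherwise $|\delta\varphi|\le3T|z|$. In both cases
\[ \bA(z,\delta W)\delta\varphi\ge c^{-1}\bg(z,|\delta W|+T|z|)|\delta\varphi|-c\,\bg(z,T|z|)\,T|z|\,(\chi_A(x)+\chi_A(y)). \]
By \eqref{eq:g} and $p>sp$, the last term contributes at most $cg(T)T|A|$.

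If $x\in A$ and $y\notin B_\rho$, then $|z|\ge\max\{d,d(1+|y|)/3\}$ and $|\delta W|\le T|z|+|U(y)|$. So \eqref{eq:g} and \eqref{eq:U} give
\begin{equation}\label{eq:tail}
\int_{\Rn\setminus B_\rho}\frac{|\bA(z,\delta W)|}{|z|^{n+sp}}\,dy\le cd^{-n-sp}g(T).
\end{equation}
These pairs therefore contribute at most $c(T/S)^{n+sp}g(T)S|A|$.

For the local term, let $Y\coloneqq|DW|+T$, so that $Y\ge\max\{1,|D\varphi|\}$. On $A$ we have $D\varphi=DW-D\psi$. Distinguishing whether or not $|DW|$ exceeds a large multiple of $T$, we find
\[ \bB(DW)\cdot D\varphi\ge c_1h(Y)Y-ch(T)T \]
with $c_1=c_1(q)>0$. If $c_1h(Y)\ge2/\ep$, then $\ep^{-1}(a-a_0)Y\le\frac12c_1a\,h(Y)Y$. Otherwise $Y^{\min\{1,q-1\}}\le c/\ep$, and so $\ep^{-1}(a-a_0)Y\le c\omega\ep^{-m}\le c$. Hence on $A$ the local integrand in \eqref{eq:W} is at least
\[ \tfrac12c_1a\,h(Y)|D\varphi|-c(a_0+\omega)h(T)T-c . \]
By \eqref{eq:U} we have $\inf_{B_1}|U|\le c$, so $\ep S\le c(1+\osc_{B_1}u)$. Now \eqref{eq:norm} yields
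\[ \omega h(T)\le(T/S)^{q-p}\omega(1+\ep S)^{q-p}g(T)\le c(T/S)^{q-p}g(T). \]
This proves \eqref{eq:cacc}.

If $a_0h(T)\ge g(T)$, then \eqref{eq:cacc} bounds $\|D\varphi\|_{L^1}$, and \eqref{eq:cacc2} follows from Lemma~\ref{lem:cone}. Otherwise, \eqref{eq:cacc} and \eqref{eq:g} bound the part of $[\varphi]_e$ that comes from $B_\rho\times B_\rho$. The remaining part is at most $cd^{-\tau}S|A|$.
\end{proof}

\begin{lemma}\label{lem:sup}
We have $\|W\|_{L^\infty(B_{3/4})}\le c$ and
\begin{equation}\label{eq:en}
\int_{B_{1/2}}\int_{B_{1/2}}\bg(z,|\delta W|)|\delta W|\,dK+\int_{B_{1/2}}a\,h(|DW|)|DW|\,dx\le c(1+a_0).
\end{equation}
The functions $W$ arising from all configurations that satisfy \eqref{eq:norm} form a precompact subset of $L^1(B_{1/2})$.
\end{lemma}
\begin{proof}
Let $3/4\le\rho'<\rho\le1$, $d=(\rho-\rho')/2$ and $S=1+\|W\|_{L^\infty(B_\rho)}$. For $j\ge0$ put
\[ \rho_j=\rho'+2^{-j}d,\qquad k_j=(2^{-1}-2^{-j-2})S,\qquad A_j=B_{\rho_j}\cap\{\pm W>k_j\}. \]
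We use Lemma~\ref{lem:cacc} with $T=2^{j+1}S/d$ and $\psi=k_j+T(|x|-\rho_{j+1})_+$. Then $\{\varphi>0\}\subset A_j$, and $\varphi>2^{-j-3}S$ on $A_{j+1}$. So \eqref{eq:cacc2} and Lemma~\ref{lem:cone} give
\[ |A_{j+1}|^{1-\frac\tau n}\le c(2^j/d)^{n+q+2}|A_j| . \]
Also, $|A_0|\le cS^{-b}$ by \eqref{eq:U}. By the geometric convergence lemma \cite[Lemma 7.1]{Giu}, there is $c_2$ such that $|A_j|\to0$ whenever $S\ge c_2d^{-c_2}$. In that case $|W|\le S/2$ in $B_{\rho'}$. Hence in any case
\[ \|W\|_{L^\infty(B_{\rho'})}\le\tfrac12\|W\|_{L^\infty(B_\rho)}+c(\rho-\rho')^{-c_2}. \]
Since $W$ is bounded in $B_1$, the iteration lemma \cite[Lemma 6.1]{Giu} gives the first claim.

Now take $\rho=3/4$, $d=1/8$, $T=8S\le c$ and $\psi=T(|x|-1/2)_+$. Then $\varphi=W_\pm$ in $B_{1/2}$. Adding the two inequalities \eqref{eq:cacc} gives \eqref{eq:en}. Precompactness follows from \eqref{eq:cacc2} and Lemma~\ref{lem:cone}.
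\end{proof}

By Lemma~\ref{lem:comp}(a), $Z$ is small in measure when $\mu(B_1)$ is small compared with $\ep(1+a_0)$. We next show that in the interior it is also small in the sense of the excess.

\begin{lemma}\label{lem:Z}
Along any sequence of configurations that satisfy \eqref{eq:norm} and $\mu(B_1)/(\ep(1+a_0))\to0$, we have
\[ \sup_{|\bar x|\le1}\int_{B_{1/4}}\bg(\bar x-y,|Z(y)|)\,dy\to0 . \]
\end{lemma}
\begin{proof}
\textit{Step 1: Truncated energies.} Put $G(t)=tg(t)$ and $H(t)=th(t)$. We claim that
\begin{equation}\label{eq:trunc}
\int_{B_{1/2}}\int_{B_{1/2}}\chi_{\Gamma_e}(z)\,G\Big(\frac{|\delta\sT_tZ|}{|z|}\Big)\frac{dxdy}{|z|^{n-1+\tau}}\le ct\qquad\text{for }t\ge1 .
\end{equation}
Lemma~\ref{lem:comp}(b), at the level $\ep t$, gives
\[ \iint(|\delta v|+\ep|\delta Z|)^{p-2}|\delta Z||\delta\sT_tZ|\,dK+\int_{\{|Z|<t\}}a(|Dv|+\ep|DZ|)^{q-2}|DZ|^2\,dx\le c(1+a_0)t . \]
Where $|\delta Z|\ge2|\delta W|$, we have $|\delta v|+\ep|\delta Z|\eqsim|\xi\cdot z|+\ep|\delta Z|$. Where $|DZ|\ge2|DW|$, we have $|Dv|+\ep|DZ|\eqsim|\xi|+\ep|DZ|$. On the complementary sets we use \eqref{eq:en}. We obtain
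\[ \int_{B_{1/2}}\int_{B_{1/2}}\bg(z,|\delta\sT_tZ|)|\delta\sT_tZ|\,dK+a_0\int_{B_{1/2}}H(|D\sT_tZ|)\,dx\le c(1+a_0)t . \]
If $a_0\le1$, then \eqref{eq:trunc} follows from \eqref{eq:g}. Let $a_0>1$. The function $G$ is comparable to the convex function $\int_0^tg$, and $\tau<1$. So, by Jensen's inequality on segments, the left-hand side of \eqref{eq:trunc} is at most $c\int_{B_{1/2}}G(|D\sT_tZ|)\,dx$. Since $G\le H+1$, the claim follows again.

\textit{Step 2: Level sets.} Let $S_t\coloneqq\{|Z|>t\}\subset B_1$. Then $|S_0|\to0$ by Lemma~\ref{lem:comp}(a), and $|S_t|\le ct^{-b}$ for $t\ge1$ by \eqref{eq:U}. Let $2c_0=|\Gamma_e\cap B_1|/|B_1|$, and define $\rho_t$ by $c_0|B_{\rho_t}|=|S_t|$. Eventually $\rho_t\le1/4$ for all $t$, and by dominated convergence
\begin{equation}\label{eq:rho}
\int_1^\infty\rho_t^\tau\,\frac{dt}t\to0 .
\end{equation}
Fix $t\ge1$ with $\rho_t>0$. Given radii $0<\rho(x)\le\rho_t$, call a point $x\in S_{2t}\cap B_{1/4}$ \emph{good} if $|S_t\cap B_{\rho(x)}(x)|\le c_0|B_{\rho(x)}|$, and \emph{bad} otherwise. If $x$ is good, the points $y\in B_{\rho(x)}(x)\setminus S_t$ with $z\in\Gamma_e$ have measure at least $c_0|B_{\rho(x)}|$, and they satisfy $|\delta\sT_{2t}Z|\ge t$. So the inner integral in \eqref{eq:trunc}, at the level $2t$, is at least $c^{-1}t\rho(x)^{-\tau}g(t/\rho(x))$. Therefore
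\begin{equation}\label{eq:good}
\int_{\{x\text{ good}\}}g\big(t/\rho(x)\big)\,dx\le c\rho_t^\tau .
\end{equation}

\textit{Step 3: Weighted level sets.} Fix $|\bar x|\le1$, and put
\[ d(y)\coloneqq|\xi\cdot(\bar x-y)|+\ep t,\qquad\nu_t(S)\coloneqq\int_Sd(y)^{p-2}\,dy . \]
We claim that for all $t,L\ge1$,
\begin{equation}\label{eq:nu}
\nu_t(S_{2t}\cap B_{1/4})\le cL\rho_t^\tau/t+cL^{1-p}\nu_t(S_t).
\end{equation}
If $p\ge2$ or $|\xi|\le1/2$, then $d^{p-2}\le cg(t)/t$ in $B_1$. We take $\rho(x)=\rho_t$, so that every point is good, and \eqref{eq:nu} follows from \eqref{eq:good}.

Let $p<2$ and $|\xi|>1/2$. We take $\rho(x)=\min\{\rho_t,Ld(x)\}$. Then $g(t/\rho(x))\ge t(2Ld(x))^{p-2}$, so \eqref{eq:good} bounds the $\nu_t$-measure of the good points by $cL\rho_t^\tau/t$. At a bad point we have $\rho(x)=Ld(x)$. By Fubini's theorem,
\[ \nu_t(\{x\text{ bad}\})\le c\int_{S_t}\int_{\{x:\,|x-y|<Ld(x)\}}\frac{d(x)^{p-2}}{(Ld(x))^n}\,dx\,dy . \]
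In the inner integral $d(x)\ge d(y)/(2L)$. On a hyperplane orthogonal to $\xi$ the function $d$ is constant, and the domain of integration has $(n-1)$-dimensional measure at most $c(Ld)^{n-1}$. So the inner integral is at most
\[ \frac cL\int_{d(y)/(2L)}^\infty\varsigma^{p-3}\,d\varsigma=cL^{1-p}d(y)^{p-2}. \]
This proves \eqref{eq:nu}.

By the layer cake formula, the integral in the statement is comparable to $\int_0^\infty\nu_t(S_{2t}\cap B_{1/4})\,dt$. Likewise $\int_0^\infty\nu_t(S_t)\,dt\le c$ by \eqref{eq:U}. The range $t\le1$ contributes at most
\[ c\int_{S_0}\bg(\bar x-y,1)\,dy\le c\int_{S_0}\big(1+|e\cdot(\bar x-y)|^{p-2}\big)\,dy, \]
which tends to zero uniformly in $\bar x$. By \eqref{eq:rho} and \eqref{eq:nu}, the upper limit of the supremum is thus at most $cL^{1-p}$. Now let $L\to\infty$.
\end{proof}

\section{Excess decay}\label{sec:5}
We now prove the key lemma. The number $t$ in it measures the error in the slope. The quantity that decays is $g_q(|\xi|,t)$, the corresponding error in $J_q(\xi)$. We write
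\[ D(r)\coloneqq\frac{\mu(B_r(x_0))}{r^{n-\tau}+a(x_0)r^{n-1}}+\big([a]_\alpha r^\kappa\big)^{\frac1m}. \]

\begin{lemma}\label{lem:decay}
There is $N=N(\data,\Lambda)\ge2$ with the following property. Let $|\cL u|\le\mu$ and $B_r(x_0)\Subset\Omega$, and assume \eqref{eq:H}. Let $\ell$ be affine with $D\ell=\xi$, let $t>0$, and put $\sigma\coloneqq g_q(|\xi|,t)$. Suppose that
\[ |\xi|^{q-1}+\sigma\le1,\qquad E(u,\ell;x_0,r)\le g_p(|\xi|,t),\qquad D(r)\le\sigma/N . \]
Then there are $\theta\in[1/N,1/2]$, $t'>0$ and an affine function $\ell'$ with $D\ell'=\xi'$ such that
\begin{equation}\label{eq:dec}
E(u,\ell';x_0,\theta r)\le g_p(|\xi'|,t'),\qquad g_q(|\xi'|,t')\le\sigma/2,\qquad|J_q(\xi')-J_q(\xi)|\le N\sigma .
\end{equation}
\end{lemma}
\begin{proof}
\textit{Step 1: Normalization.} Suppose that for each integer $N=k$ there is a counterexample. We subtract $\ell(x_0)$ from it and rescale by \eqref{eq:scale} with $L=|\xi|+t$. Here $L\le c$, and $\sigma=L^{q-1}\ep$ with $\ep=t/L$. Since $q\ge p$, we obtain $u_k$, $a_k$, $\mu_k$ and $\ell_k(y)=\xi_k\cdot y$ with $\xi_k=(1-\ep_k)e_k$ and
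\[ E(u_k,\ell_k;1)\le\ep_k,\qquad\mu_k(B_1)\le\frac ck\ep_k(1+a_k(0)),\qquad\omega_k\le c\Big(\frac{\ep_k}k\Big)^m . \]
So \eqref{eq:norm} holds for large $k$, and all of Section~\ref{sec:4} applies. We use its notation with an index $k$. It suffices to verify \eqref{eq:dec}, with $r=1$, $\sigma=\ep_k$ and $N=k$, for one large $k$. Below, $C$ denotes constants that may depend on the sequence, but not on $k$ or $\theta$.

Put $\vartheta_k\coloneqq1/(1+a_{0,k})$. By Lemma~\ref{lem:sup}, along a subsequence
\[ \ep_k\to\ep_\infty,\qquad e_k\to e,\qquad\vartheta_k\to\vartheta\in[0,1],\qquad W_k\to W\quad\text{boundedly a.e.\ in }B_{1/2}. \]
Note that $\vartheta_ka_k\to1-\vartheta$ uniformly in $B_1$.

\textit{Step 2: The case $\ep_\infty>0$.} Here $v_k$ converges boundedly a.e.\ in $B_{1/2}$ to a function $v$. By \eqref{eq:en},
\begin{equation}\label{eq:enA}
\vartheta_k[v_k]^p_{W^{s,p}(B_{1/2})}+\vartheta_k\int_{B_{1/2}}a_k|Dv_k|^q\,dx\le C .
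\end{equation}
Since $E(u_k,\ell_k;1)\le1$ and $|W_k|\le|U_k|$, both $u_k$ and $v_k$ are bounded in $L^{p-1}_{sp}(\Rn)$. For bounded $\varphi\in\cA_0(B_{1/4})$, Lemma~\ref{lem:comp}(c) therefore gives
\begin{equation}\label{eq:eqA}
\vartheta_k\int_{B_{1/2}}\int_{B_{1/2}}J_p(\delta v_k)\delta\varphi\,dK+\vartheta_k\int a_kJ_q(Dv_k)\cdot D\varphi\,dx=\vartheta_k\int f_k\varphi\,dx+o(1)\|\varphi\|_{L^\infty}.
\end{equation}
Here $f_k(x)=-2\int_{\Rn\setminus B_{1/2}}J_p(\delta v_k)|z|^{-n-sp}\,dy$ is bounded in $L^\infty(B_{1/4})$, and we may assume that it converges weakly$^*$.

If $\vartheta=1$, then $a_k\to0$ uniformly. For smooth $\varphi$, the local term tends to zero by \eqref{eq:enA} and H\"older's inequality. Also $J_p(\delta v_k)\to J_p(\delta v)$ weakly in $L^{p'}(dK)$ on $B_{1/2}\times B_{1/2}$.

If $\vartheta<1$, then $v_k\to v$ weakly in $W^{1,q}(B_{1/2})$, and hence strongly in $W^{s,p}(B_{1/2})$. Test \eqref{eq:eqA} with $\phi(v_k-v)$, where $0\le\phi\in C_0^\infty(B_{1/4})$. We get
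\[ \int\phi\,(J_q(Dv_k)-J_q(Dv))\cdot(Dv_k-Dv)\,dx\to0, \]
and so $Dv_k\to Dv$ in $L^q_{\loc}(B_{1/4})$.

In either case we can pass to the limit in \eqref{eq:eqA} for $\varphi\in C_0^\infty(B_{1/4})$. Let $V\coloneqq\phi v$, where now $\phi\in C_0^\infty(B_{1/2})$ and $\phi=1$ on $B_{3/8}$. This modification changes the nonlocal term by a bounded function in $B_{1/4}$. So $V$ solves \eqref{eq:frozen} in $B_{1/4}$ for some bounded $f$. Let $\ell'$ be the affine function given by Lemma~\ref{lem:flat}, and define $t'$ by $g_q(|\xi'|,t')=\ep_\infty/4$.

Lemma~\ref{lem:Z}, with $\bar x=\pm e_k$ as in \eqref{eq:Eloc}, gives $\int_{B_{1/4}}g_k(|Z_k|)\,dy\to0$. Moreover $|\{Z_k\ne0\}|\to0$ and $|Z_k|^{p-1}\le C(1+g_k(|Z_k|))$. Hence $\int_{B_{1/4}}|u_k-V|^{p-1}\,dy\to0$. Splitting the excess integral at $\partial B_{1/4}$, we obtain
\[ \limsup_{k\to\infty}E(u_k,\ell';\theta)\le E(V,\ell';\theta)+C\theta^\tau . \]
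We fix $\theta\le1/2$ so that the right-hand side is less than $g_p(|\xi'|,t')$. Then \eqref{eq:dec} and $\theta\ge1/k$ hold for large $k$, a contradiction.

\textit{Step 3: The limit equation when $\ep_\infty=0$.} Now $\xi_k\to e$ and $\omega_k/\ep_k\to0$. Let $\varphi\in C_0^\infty(B_{1/4})$. By \eqref{eq:W} and Lemma~\ref{lem:comp}(c),
\begin{equation}\label{eq:eqB}
\vartheta_k\int_{B_{1/2}}\int_{B_{1/2}}\bA_k(z,\delta W_k)\delta\varphi\,dK+\vartheta_k\int a_k\bB_k(DW_k)\cdot D\varphi\,dx=\int f_k\varphi\,dx+o(1),
\end{equation}
where $f_k$ is bounded in $L^\infty(B_{1/4})$, as in \eqref{eq:tail}.

Let $T\ge1$. Distinguish whether or not $|\delta W_k|\ge T|z|$, and use \eqref{eq:en} and \eqref{eq:g}. This bounds the part of the first term with $|z|<\rho$ by $C/T+CT^p\rho^{1-\tau}$. So this part is small for small $\rho$, uniformly in $k$. On $\{|z|\ge\rho\}$, the functions $\bA_k(z,\delta W_k)$ converge a.e.\ to $(p-1)|e\cdot z|^{p-2}\delta W$. They are bounded by $C(1+|e_k\cdot z|^{p-2})$, so they converge in $L^1$.

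By \eqref{eq:en}, the part of the second term with $|DW_k|>T$ is at most $C/T$. On $\{|\zeta|\le T\}$ we have $\bB_k(\zeta)\to A_e\zeta$ uniformly. If $\vartheta=1$, then $a_k\to0$ and the second term tends to zero. If $\vartheta<1$, then \eqref{eq:en} bounds $DW_k$ in $L^{\min\{2,q\}}(B_{1/2})$, and the second term tends to $(1-\vartheta)\int A_eDW\cdot D\varphi\,dx$.

We extend $W$ by zero outside $B_{1/2}$. The interactions with the complement of $B_{1/2}$ add a bounded function in $B_{1/4}$. Hence $\vartheta L_eW-(1-\vartheta)\dv(A_eDW)\in L^\infty(B_{1/4})$. By Lemma~\ref{lem:lin} there is an affine function $\pi$ with
\begin{equation}\label{eq:pi}
|W(y)-\pi(y)|\le C|y|^{1+\tau/2}\qquad\text{in }B_{1/4}.
\end{equation}

\textit{Step 4: Conclusion when $\ep_\infty=0$.} Let $\ell_k'\coloneqq\ell_k+\ep_k\pi$ and $t_k'\coloneqq\ep_k/4$. Then $|J_q(\xi_k')-J_q(\xi_k)|\le C\ep_k$, and both $g_p(|\xi_k'|,t_k')/\ep_k$ and $g_q(|\xi_k'|,t_k')/\ep_k$ tend to $1/4$. So we reach a contradiction once we show that
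\begin{equation}\label{eq:last}
\limsup_{k\to\infty}\ep_k^{-1}E(u_k,\ell_k';\theta)\le C\theta^{\tau/2}\qquad\text{for }0<\theta\le1/4 .
\end{equation}
Let $|x|\le\theta$. For large $k$ we have $|\ell_k'(x)|\le2\theta$, so $\ell_k'(x)=\ell_k(\bar x)$ for some $|\bar x|\le1$. Put
\[ d(y)\coloneqq|\xi_k\cdot(\bar x-y)|,\qquad I(y)\coloneqq\ep_k^{-1}\big|J_p(u_k(y)-\ell_k(\bar x))-J_p(\ell_k'(y)-\ell_k(\bar x))\big| . \]
Since $|\xi_k\cdot\bar x|\le2\theta$, we have
\begin{equation}\label{eq:avg}
\fint_{B_\rho}d^{p-2}\,dy\le C\rho^{p-2}\qquad\text{for }\rho\ge\theta .
\end{equation}

Adding and subtracting $J_p(\ell_k(y)-\ell_k(\bar x))$ gives
\[ I(y)\le C\bg_k(\bar x-y,|U_k(y)|)+C\bg_k(\bar x-y,|\pi(y)|). \]
By \eqref{eq:avg}, the last term has mean at most $C\rho^{p-1}$ over $B_\rho$ for $\rho\ge1$. With \eqref{eq:U} and $\tau>0$, it follows that $\Rn\setminus B_{1/4}$ contributes at most $C\theta^\tau$ to \eqref{eq:last}.

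In $B_{1/4}$ we have $|W_k|+|\pi|\le C_1$. On the slab $\{d\le2C_1\ep_k\}$, whose measure in $B_{1/4}$ is $O(\ep_k)$,
\[ I\le C\ep_k^{p-2}(1+|Z_k|)^{p-1}\le C\ep_k^{p-2}+C\bg_k(\bar x-y,|Z_k|). \]
Off the slab we have $|\ell_k'(y)-\ell_k(\bar x)|\eqsim d(y)$, and so
\[ I\le C\bg_k(\bar x-y,|Z_k|)+Cd^{p-2}|W_k-W|+Cd^{p-2}|W-\pi| . \]
By Lemma~\ref{lem:Z} and H\"older's inequality, the integrals of all these terms except the last tend to zero, uniformly in $x$. By \eqref{eq:pi}, \eqref{eq:avg} and a dyadic decomposition, the last term contributes at most
\[ C\theta^\tau\sum_{i\ge0}(2^i\theta)^{p-1+\frac\tau2-sp}=C\theta^\tau\sum_{i\ge0}(2^i\theta)^{-\frac\tau2}\le C\theta^{\frac\tau2}. \]
This proves \eqref{eq:last}.
\end{proof}

\section{Proof of Theorems \ref{thm:hol}, \ref{thm:pot} and \ref{thm:ex}}\label{sec:6}
We begin by iterating Lemma~\ref{lem:decay}.

\begin{lemma}\label{lem:iter}
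There are $\ep_0,\beta_0\in(0,1)$ and $c$, depending only on $\data$ and $\Lambda$, with the following property. Let $|\cL u|\le\mu$ and $B_{2R}(x_0)\Subset\Omega$, and assume \eqref{eq:H} for all $r\le R$. Suppose that, for some $L>0$ and $k\in\R$,
\begin{equation}\label{eq:small}
E(u,k;x_0,R)\le\ep_0L^{p-1},\qquad\bP(L;x_0,2R)\le\ep_0,\qquad[a]_\alpha L^{q-p}R^\kappa\le\ep_0 .
\end{equation}
Then there is an affine function $\ell_{x_0}$ with $|D\ell_{x_0}|\le L$ such that, for $0<r\le R$,
\begin{equation}\label{eq:exp}
\bigg(\fint_{B_r(x_0)}|u-\ell_{x_0}|^b\,dx\bigg)^{\frac1b}\le cLr\Big[(r/R)^{\beta_0}+\bP\big(L;x_0,2R(r/R)^{\beta_0}\big)\Big]^{\beta_0}.
\end{equation}
\end{lemma}
\begin{proof}
By scaling, let $L=1$ and $x_0=0$. For any radii with $r_{i+1}\le r_i/2$, the intervals $(r_i,2r_i)$ are disjoint. Hence
\begin{equation}\label{eq:sumD}
\sum_{i\ge j}D(r_i)\le c\,\bP(1;0,2r_j)+c\big([a]_\alpha r_j^\kappa\big)^{\frac1m}.
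\end{equation}
We construct radii $r_j$, affine functions $\ell_j$ with slopes $\xi_j$, and numbers $t_j$ and $\sigma_j=g_q(|\xi_j|,t_j)$ such that $E(u,\ell_j;r_j)\le g_p(|\xi_j|,t_j)$ and
\[ \frac1N\le\frac{r_{j+1}}{r_j}\le\frac12,\qquad\sigma_{j+1}=\frac{\sigma_j}2+ND(r_{j+1}),\qquad|J_q(\xi_{j+1})-J_q(\xi_j)|\le N\sigma_j . \]
We start with $r_0=R$, $\ell_0\equiv k$ and $\sigma_0=\ep_0^{(q-1)/(p-1)}+ND(R)$. Suppose that the construction has reached the index $j$. By \eqref{eq:small} and \eqref{eq:sumD},
\[ |\xi_j|^{q-1}+\sigma_j\le N\sum_{i\le j}\sigma_i\le2N\ep_0+2N^2\sum_{i\le j}D(r_i)\le c\ep_0^{1/m}\le1, \]
provided $\ep_0$ is small. So Lemma~\ref{lem:decay} yields $r_{j+1}$, $\ell_{j+1}$ and $t'$. We obtain $t_{j+1}$ by increasing $t'$ until $\sigma_{j+1}$ has the required value.

The sums $\Sigma_j\coloneqq\sum_{i\ge j}\sigma_i\le1$ satisfy $\Sigma_{j+1}=\Sigma_j/2+N\sum_{i>j}D(r_i)$. With \eqref{eq:sumD} this gives
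\begin{equation}\label{eq:Sigma}
\Sigma_{2j}\le c2^{-\kappa j/m}+c\,\bP(1;0,2^{-j}R).
\end{equation}
The sequence $J_q(\xi_j)$ converges, so $\xi_j\to\xi_\infty$ with $|\xi_\infty|\le1$. Moreover,
\[ t_j+|\xi_j-\xi_\infty|\le c\varpi_j,\qquad\varpi_j\coloneqq\Sigma_j^{\min\{1,1/(q-1)\}} . \]
From \eqref{eq:Eloc} and $g_p(A,St)\ge S^bg_p(A,t)$ for $S\ge1$, we get $(\fint_{B_{r_j}}|u-\ell_j|^b\,dx)^{1/b}\le cr_jt_j$. Since all quasi-norms on affine functions are equivalent, $|\ell_{j+1}(0)-\ell_j(0)|\le cr_j\varpi_j$. So $\ell_j$ converges to an affine function $\ell_{x_0}$ with slope $\xi_\infty$, and
\[ \bigg(\fint_{B_{r_j}}|u-\ell_{x_0}|^b\,dx\bigg)^{\frac1b}\le cr_j\varpi_j . \]
If $r_{2j+2}<r\le r_{2j}$, then $r\eqsim r_{2j}$ and $2^{-j}\le2(r/R)^{\log2/(2\log N)}$. Thus \eqref{eq:exp} follows from \eqref{eq:Sigma}.
\end{proof}

\begin{remark}\label{rem:C1}
Suppose that for all $x_0$ in an open set, and all $r$ below a fixed radius, the left-hand side of \eqref{eq:exp} is at most $r\varpi(r)$, where $\varpi$ is a fixed modulus of continuity. For two points $x,y$ at a small distance $r$, we then get $\sup_{B_r(x)}|\ell_x-\ell_y|\le cr\varpi(2r)$. Since $u(x)=\ell_x(x)$ a.e., it follows that $u$ is $C^1$ in this set, with $Du(x)=D\ell_x$ and $|Du(x)-Du(y)|\le c\varpi(2|x-y|)$.
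\end{remark}

\subsection{Proof of Theorem~\ref{thm:hol}}
In each of the three cases there is $\gamma_0\in[0,1)$ such that, locally uniformly in $x\in\Omega$,
\begin{equation}\label{eq:little}
(1-\gamma_0)(q-p)\le\kappa\qquad\text{and}\qquad\osc_{B_r(x)}u=o(r^{\gamma_0})\quad\text{as }r\to0 .
\end{equation}
In case (i) we take $\gamma_0=0$; the function $u$ is continuous by Lemma~\ref{lem:BLS} if $sp\le n$, and by Morrey's embedding if $sp>n$. In case (ii) we take $\gamma_0=s-n/p$. The first condition is then a restatement of (ii), and $\osc_{B_r(x)}u\le cr^{\gamma_0}[u]_{W^{s,p}(B_r(x))}$. In case (iii) we take $\gamma_0$ slightly smaller than $\gamma$.

Since $\gamma_0(p-1)<sp$, a dyadic decomposition and \eqref{eq:little} give
\[ E(u,u(x);x,r)=o\big(r^{(\gamma_0-1)(p-1)}\big) \]
locally uniformly. Let $\ep_0$ and $\beta_0$ correspond to $\Lambda=1$. Fix $\lambda_0>0$, with $[a]_\alpha\lambda_0^{q-p}\le\ep_0$ if $q>p$. Given $\Omega'\Subset\Omega$, take $R$ small and $L=\lambda_0R^{\gamma_0-1}$. Then, for all $x_0\in\Omega'$, condition \eqref{eq:H} holds with $\Lambda=1$ for $r\le R$, and \eqref{eq:small} holds with $k=u(x_0)$. When $q=p$, we use here that $\kappa>0$. Since $\mu=0$, Lemma~\ref{lem:iter} and Remark~\ref{rem:C1} give $u\in C^{1,\beta}_{\loc}(\Omega')$ with $\beta=\beta_0^2$. \qed

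\subsection{Proof of Theorem~\ref{thm:pot}}
The last condition in \eqref{eq:small} may fail when $\lambda$ is large. We restore it at a smaller scale with the help of the next lemma.

\begin{lemma}\label{lem:zero}
Let $q\le sp+\alpha$. For all $\Lambda',\sigma>0$ there are $\theta,\eta\in(0,1)$, depending only on $\data$, $\Lambda'$ and $\sigma$, with the following property. If $B_2\Subset\Omega$, $|\cL u|\le\mu$ and
\[ [a]_\alpha+\|u\|_{L^\infty(B_2)}+\tail(u;0,2)\le\Lambda',\qquad\mu(B_2)\le\eta(1+a(0)), \]
then $\theta^{p-1}E(u,k;\theta)\le\sigma$ for some $k\in\R$.
\end{lemma}
\begin{proof}
Constants depend on $\data$ and $\Lambda'$. Let $a_0=\inf_{B_2}a$, so that $a\le a_0+c$ in $B_2$. Let $v$ minimize $\cJ$ over $u+\cA_0(B_1)$, without constraints.

We first bound $v$. For $k\ge\Lambda'$, testing $\cL v=0$ with $(v-k)_+\chi_{B_1}$ gives
\[ \int_{B_1}(v(x)-k)_+\int_{\Rn\setminus B_2}\frac{J_p(k-u(y))}{|x-y|^{n+sp}}\,dy\,dx\le0 . \]
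Since $J_p(k-u)\ge(k/2)^{p-1}-2|u|^{p-1}$, the inner integral is positive for $k\ge c$. The same argument applies to $-v$, so $|v|\le c$ in $B_2$.

Testing with $\phi^qu$ and $\phi^qv$ for suitable cut-off functions $\phi$, we obtain the usual energy bounds
\[ [u]^p_{W^{s,p}(B_1)}+a_0\int_{B_1}|Du|^q\,dx+[v]^p_{W^{s,p}(B_{1/2})}+a_0\int_{B_{1/2}}|Dv|^q\,dx\le c(1+a_0). \]
In particular $[v]_{W^{s,p}(B_{1/2})}\le c$. By Lemma~\ref{lem:BLS} if $sp\le n$, and by Morrey's embedding otherwise, $|v(y)-v(0)|\le c|y|^\gamma$ in $B_2$ for some $\gamma=\gamma(\data,\Lambda')\in(0,1)$.

The function $w=u-v$ is bounded by $c$, so $\langle\cL u-\cL v,w\rangle\le c\eta(1+a_0)$. If $a_0\le1$, the interactions between $B_1$ and $B_2\setminus B_1$ give $\int|w|^{\max\{2,p\}}\,dx\le c\eta$. If $a_0>1$, then $\int(|Du|+|Dw|)^{q-2}|Dw|^2\,dx\le c\eta$ and $\int_{B_1}|Du|^q\,dx\le c$. By H\"older's inequality these imply $\int|Dw|^q\,dx\le c\eta^{\min\{1,q/2\}}$. In both cases $\int|w|^{p-1}\,dx\le c\eta^{1/c}$. As $\gamma(p-1)<sp$, we conclude that
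\[ \theta^{p-1}E(u,v(0);\theta)=\theta^{sp}\int_{\Rn}\frac{|u-v(0)|^{p-1}}{(\theta+|y|)^{n+sp}}\,dy\le c\theta^{\gamma(p-1)}+c\theta^{-n}\eta^{1/c}. \]
We choose first $\theta$ and then $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pot}]
Let $\Lambda\ge1$ be an upper bound for $[a]_\alpha M^{q-p}R^{sp+\alpha-q}$. By \eqref{eq:scale} we may assume that $x_0=0$, $k=0$, $R=M=1$ and $[a]_\alpha\le\Lambda$. Since $q\le sp+\alpha$, condition \eqref{eq:H} holds for all $r\le1$ with the constant $2^q\Lambda$. Let $\ep_0$ be the corresponding number in Lemma~\ref{lem:iter}. For $S\ge1$ we have $\bP(S\lambda;0,2)\le S^{1-p}\bP(\lambda;0,2)$. So, by \eqref{eq:lambda}, the first two conditions in \eqref{eq:small} hold with $R=1$ and $L=L_0\coloneqq c\lambda$. We now find a radius $\rho\le1$ and a number $L\le c\lambda$ for which all three hold.

If $q=p$, we define $\rho$ by $\Lambda\rho^\kappa=\ep_0$. Since $E(u,0;\rho)\le c(\rho)E(u,0;1)$, we can take $L=cL_0$.

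Let $q>p$, and define $\lambda_0\in(0,1)$ by $\Lambda\lambda_0^{q-p}=\ep_0$. If $L_0\le\lambda_0$, we take $\rho=1$ and $L=L_0$. Otherwise, let $r=\eta_1/L_0\le1/2$, where $\eta_1\le\lambda_0/2$ is to be chosen. Consider $\tilde u(y)=u(ry)$, which is the scaling \eqref{eq:scale} with $L=1/r$. Then
\[ [\tilde a]_\alpha+\|\tilde u\|_{L^\infty(B_2)}+\tail(\tilde u;0,2)\le\Lambda+c . \]
Furthermore, $\tilde\bP(\eta_1;0,4)=\bP(L_0;0,4r)\le1$, and so $\tilde\mu(B_2)\le c\eta_1^{p-1}(1+\tilde a(0))$. For small $\eta_1=\eta_1(\data,\Lambda)$, Lemma~\ref{lem:zero} applies with $\sigma=\ep_0\lambda_0^{p-1}$. It gives $k'\in\R$ such that
\[ \rho^{p-1}E(u,k';\rho)\le\ep_0\lambda_0^{p-1},\qquad\rho\coloneqq\theta r . \]
We take $L\coloneqq\lambda_0/\rho=\lambda_0L_0/(\theta\eta_1)$, so that $L_0\le L\le c\lambda$. The first two conditions in \eqref{eq:small} hold at the radius $\rho$, and
\[ [a]_\alpha L^{q-p}\rho^\kappa\le\Lambda\lambda_0^{q-p}\rho^{sp+\alpha-q}\le\ep_0 . \]

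In all cases Lemma~\ref{lem:iter} applies. The right-hand side of \eqref{eq:exp} is $o(r)$, since the potential is finite. So $u$ is approximately differentiable at $x_0$, with $|Du(x_0)|\le L\le c\lambda$.

Finally, suppose that $\bP(1;x,r)\to0$ locally uniformly, and let $\Omega'\Subset\Omega$. We can choose $R$, $M$ and $\lambda\ge1$ independent of $x_0\in\Omega'$, with $k=0$. Then $\rho$ and $L$ are also independent of $x_0$. The last two assertions now follow from \eqref{eq:exp} and Remark~\ref{rem:C1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}\label{sec:ex}
Let $\phi(t)=\sgn(t)|t|^\gamma$ and
\[ \nu\coloneqq\gamma(p-1)+1-sp=\alpha'+(\gamma-1)(q-1)>0 . \]
Integrating the kernel over the first $n-1$ variables gives a multiple of $|x_n-y_n|^{-1-sp}$. Since $(\gamma-s)p=\nu+\gamma-1>-1$, we have $u\in W^{s,p}_{\loc}(\Rn)$, and $a|Du|^q=c|x_n|^{\nu+\gamma-1}$ is locally integrable. As $\gamma(p-1)<sp$, it follows that $u\in\cA_{\loc}(B_1)$. If $\gamma<s$, the long-range part of $\mathcal{E}(u;B_1)$ is finite as well.

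By homogeneity, for $x_n\ne0$ we have $(-\Delta_p)^su=\lambda_1\sgn(x_n)|x_n|^{\nu-1}$, where
\[ \lambda_1=c\int_0^\infty\frac{J_p(1-\phi(1-t))-J_p(\phi(1+t)-1)}{t^{1+sp}}\,dt . \]
The numerator is $O(t^p)$ near $0$, so the integral converges. The numerator is also positive, because $\phi(1+t)+\phi(1-t)<2$. This follows from concavity if $t\le1$, and from $(t+1)^\gamma-(t-1)^\gamma\le2^\gamma$ if $t>1$. On the other hand,
\[ \dv(aJ_q(Du))=A\gamma^{q-1}\nu\,\sgn(x_n)|x_n|^{\nu-1}. \]
We choose $A=\lambda_1/(\gamma^{q-1}\nu)>0$. Then $\langle\cL u,\varphi\rangle=0$ for every bounded $\varphi\in\cA_0(B)$, $B\Subset B_1$, that vanishes near $\{x_n=0\}$.

Now let $\varphi\in\cA_0(B)$ be any bounded function. Let $\chi_h(x)=\chi(x_n/h)$, where $\chi\in C_0^\infty(\R)$ equals $1$ near $0$. Then $\langle\cL u,\varphi\rangle=\langle\cL u,\chi_h\varphi\rangle$. By dominated convergence, the terms in which the difference or the derivative falls on $\varphi$ tend to zero as $h\to0$. The remaining terms are bounded by
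\[ c\iint_{\R^2}\frac{|\phi(t)-\phi(t')|^{p-1}|\chi(t/h)-\chi(t'/h)|}{|t-t'|^{1+sp}}\,dt\,dt'+\frac ch\int_{\R}|t|^\nu|\chi'(t/h)|\,dt=ch^\nu . \]
The double integral is finite because $\phi\in W^{s,p}_{\loc}(\R)\cap L^{p-1}_{sp}(\R)$. Hence $\langle\cL u,\varphi\rangle=0$, and $u$ is a local minimizer. \qed

\end{document}
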